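# Jacobi potential spaces: the exact range of the square function characterization, and an explicit description

Claude

*Autonomous unpublished manuscript*

**Abstract.** Langowski characterized the Jacobi potential spaces by a fractional Poisson square function in the pencil range $p(\alpha,\beta)'<p<p(\alpha,\beta)$. We show that, for the graph norm, the lower restriction can be relaxed to $p>1$ apart from at most two values of $p$. We also find all power weights for which the norm equivalence holds. We then replace the Poisson square function by a local one that involves no spectral theory. This identifies the spaces, for every order of smoothness, in terms of classical Bessel potential spaces, and determines all inclusions between them.

## 1. Introduction

Let $\alpha,\beta>-1$, $I=(0,\pi)$, and
$$\Psi=\Psi^{\alpha,\beta}=\big(\sin\tfrac\theta2\big)^{\alpha+1/2}\big(\cos\tfrac\theta2\big)^{\beta+1/2},\quad d\mu=\Psi^2d\theta,\quad z=\sin^2\tfrac\theta2,\quad \rho=\min(\theta,\pi-\theta).$$
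Let $\Pi$ be the space of polynomials in $z$, and $\Pi_n$ the subspace of those of degree $<n$.

The Jacobi polynomials $\mathcal P_n\in\Pi$ are orthonormal in $L^2(\mu)$. The Jacobi operator acts by $\mathcal J\mathcal P_n=\lambda_n\mathcal P_n$, where $\lambda_n=(n+\frac{\alpha+\beta+1}2)^2$. For $F\in L^1(\mu)$ and an integer $k>s\ge0$, put $\hat F(n)=\int F\mathcal P_n\,d\mu$ and
$$gF=g^{s,k}F=\Big(\int_0^\infty\big|t^{k-s}\partial_t^ke^{-t\sqrt{\mathcal J}}F\big|^2\frac{dt}t\Big)^{1/2}.$$
Langowski's setting arises by conjugation: $\phi_n=\Psi\mathcal P_n$, $L=\Psi\mathcal J\Psi^{-1}$ and $\mathfrak g^{s,k}f=\Psi\, g(f/\Psi)$. Put $p(\alpha,\beta)=\infty$ if $\alpha,\beta\ge-\frac12$, and $p(\alpha,\beta)=-1/(\min(\alpha,\beta)+\frac12)$ otherwise. Throughout, $1<p<\infty$.

### Known results

For $p(\alpha,\beta)'<p<p(\alpha,\beta)$, the potential space is $\mathcal L^{p,s}_{\alpha,\beta}=L^{-s/2}L^p(I)$, with $1+L$ in place of $L$ if $\lambda_0=0$. The span of the $\phi_n$ is dense in it. Langowski [L2, Theorem 4.1] proved that, if $\lambda_0>0$,
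$$\mathcal L^{p,s}_{\alpha,\beta}=\{f\in L^p:\mathfrak g^{s,k}f\in L^p\},\qquad \|f\|_{\mathcal L^{p,s}_{\alpha,\beta}}\simeq\|\mathfrak g^{s,k}f\|_p .$$
His Theorem 4.7 covers $\lambda_0=0$ with a modified square function.

There are versions for variable exponents when $\alpha,\beta\ge-\frac12$ [ABCSS] and for symmetrized expansions [L3]. General spectral descriptions of Triebel–Lizorkin type appear in [KPX, KP, BBD]. The identification with potential spaces in that theory uses an $A_p(\mu)$ condition, which in the present setting is exactly the pencil range. Outside $A_p$, Muckenhoupt [Mu] proved multiplier theorems for functions whose first coefficients vanish.

To my knowledge, descriptions free of spectral theory were available only in special cases:

- integer $s$ [L1] (see also [LWW] for the Legendre operator in $L^2$);
- the Dirichlet and Neumann cases $\alpha,\beta=\pm\frac12$ [Sy, Ro];
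- comparisons of norms on $C_c^\infty$ for the model Hardy operator, with $\alpha\ge0$, $s\le2$ and $s-\frac1p<\alpha+\frac12$ [FM, BM].

### New results

For real $a_0,a_\pi$, let $X$ be the space with norm
$$\|F\|_X=\|vF\|_{L^p(d\theta)},\qquad v=\big(\sin\tfrac\theta2\big)^{a_0-1/p}\big(\cos\tfrac\theta2\big)^{a_\pi-1/p}.$$
Put
$$d_0=2\alpha+2,\qquad d_\pi=2\beta+2,\qquad \sigma=\max(0,\,a_0-d_0,\,a_\pi-d_\pi).$$
The letter $b$ ranges over the endpoints $\{0,\pi\}$. The $A_p(\mu)$ range is $0<a_b<d_b$. The *unweighted case* is $v=\Psi$, that is, $a_0=\alpha+\frac12+\frac1p$ and $a_\pi=\beta+\frac12+\frac1p$. In that case $\sigma<\frac12$.

**Theorem 1 (exact range).** *Let $0<s<k$. The equivalence*
$$\|F\|_X+\|\mathcal J^{s/2}F\|_X\simeq\|F\|_X+\|gF\|_X,\qquad F\in\Pi,\tag{1.1}$$
*holds if and only if*

1. *$a_0,a_\pi>0$;*
2. *$a_b-d_b\notin2\mathbb N_0=\{0,2,4,\dots\}$ for both $b$;*
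3. *$s$ is not an even integer smaller than $\sigma$.*

*If $\lambda_0>0$, the term $\|F\|_X$ on the right may then be omitted. In particular,*
$$\|f\|_p+\|L^{s/2}f\|_p\simeq\|f\|_p+\|\mathfrak g^{s,k}f\|_p\quad\text{on }\operatorname{span}\{\phi_n\}$$
*holds if and only if $p<p(\alpha,\beta)$ and $\frac1p\notin\{\alpha+\frac32,\beta+\frac32\}$.*

For example, if $\alpha=\beta=-0.9$, the pencil range is $(\frac53,\frac52)$, while the exact range is $(1,\frac52)\setminus\{\frac53\}$.

Write $B(\theta,t)=I\cap(\theta-t,\theta+t)$. Let $\langle h\rangle_J$ and $\langle h\rangle^\mu_J$ be the averages of $h$ over $J$ with respect to $d\theta$ and $d\mu$. Fix an integer $M>s$ and define
$$\omega(F,J)=\min_{P\in\Pi_M}\langle|F-P|\rangle_J,\qquad SF(\theta)=\Big(\int_0^{\rho(\theta)/2}\big[t^{-s}\omega(F,B(\theta,t))\big]^2\frac{dt}t\Big)^{1/2}.$$
Let $W=\{F\in X:SF\in X\}$, with norm $\|F\|_W=\|F\|_X+\|SF\|_X$. The operator $S$ is local and does not depend on $\alpha,\beta$.

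**Theorem 2 (local characterization).** *Let $a_0,a_\pi>0$ and $\sigma<s<\min(k,M)$.*

*(a) $W=\{F\in X\cap L^1(\mu):gF\in X\}$, and $\|F\|_W\simeq\|F\|_X+\|gF\|_X$. The space $W$ is complete and $\Pi$ is dense in it.*

*(b) Under condition 2 of Theorem 1, $\mathcal J^{s/2}|_\Pi$ is closable in $X$, and its closure has domain $W$. In the unweighted case with $p$ in the pencil range, $\Psi W=\mathcal L^{p,s}_{\alpha,\beta}$ for all $s>0$.*

*(c) The condition $s>\sigma$ is sharp: if $0<s\le\sigma$, then $W\not\subset L^1(\mu)$.*

*(d) If $X$ is replaced by $L^p(w\,d\mu)$ with $w\in A_p(\mu)$, then (a) and the domain statement in (b) hold for all $s>0$.*

Let $\widetilde H^{s,p}$ consist of the functions on $I$ whose extension by zero lies in the Bessel potential space $H^{s,p}(\mathbb R)$. Fix a smooth $\chi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$.

Call the endpoint $b$ *resonant* if $s-a_b\in2\mathbb N_0$. If $s-a_0=2m\in2\mathbb N_0$, put
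$$\mathcal E_0=\Big\{z^m\sum_{l\ge0}c_l\,\chi(2^l\theta):\ c\in\ell^p\Big\},$$
and otherwise put $\mathcal E_0=\{0\}$. Define $\mathcal E_\pi$ symmetrically. Let $\nu_b=\#\{m\in\mathbb N_0:2m<s-a_b\}$ and $\nu=\nu_0+\nu_\pi$.

**Theorem 3 (structure).** *For all $a_0,a_\pi,s>0$,*
$$W=\big(v^{-1}\widetilde H^{s,p}+\mathcal E_0+\mathcal E_\pi\big)\oplus\Pi_\nu .$$
*The subspace $v^{-1}\widetilde H^{s,p}$ is closed in $W$ if and only if neither endpoint is resonant.*

Call $(\alpha,\beta,p,s)$ *admissible* if the unweighted parameters satisfy $s>\sigma$ and conditions 1 and 2 of Theorem 1. For such parameters put $\mathcal L^{p,s}_{\alpha,\beta}=\Psi W$. By Theorem 2(b), this extends Langowski's definition. Unless $s-\frac1p-\frac12$ lies in $\alpha+2\mathbb N_0$ or $\beta+2\mathbb N_0$, Theorem 3 says
$$\mathcal L^{p,s}_{\alpha,\beta}=\widetilde H^{s,p}\oplus\operatorname{span}\{\phi_0,\dots,\phi_{\nu-1}\}.$$

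**Theorem 4 (all inclusions).** *For admissible parameters, $\mathcal L^{p,s}_{\alpha,\beta}\subset\mathcal L^{q,t}_{\gamma,\delta}$ if and only if*

1. *$s\ge t$ and $s-\frac1p\ge t-\frac1q$;*
2. *$t-\frac1q<\alpha+\frac12$ or $\alpha-\gamma\in2\mathbb N_0$;*
3. *$t-\frac1q<\beta+\frac12$ or $\beta-\delta\in2\mathbb N_0$.*

The reflection $\theta\mapsto\pi-\theta$ exchanges the endpoints, so we often argue only at $0$.

## 2. Littlewood–Paley preliminaries

This section uses standard methods. Here $X$ may be any $L^p(w\,d\mu)$ with $w\in A_\infty(\mu)$, which includes the power weights with $a_0,a_\pi>0$. Fix $r\in(0,1)$ with $w\in A_{p/r}(\mu)$.

Let $D$ be a doubling exponent of $\mu$, and let $V_j(\theta)=\mu(B(\theta,2^{-j}))$. Then
$$V_j(\theta)\lesssim2^{(l-j)D}(1+2^j|\theta-\varphi|)^DV_l(\varphi),\qquad l\ge j.\tag{2.1}$$
Let $R=(\mathcal J-\lambda_0)^{1/2}$, with eigenvalues $r_n$. We quote four results.

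**(A)** [CKP, Theorem 3.4 and §7]; see also [KP, §3]. Let $m$ be smooth, even and supported in a fixed compact set. For each $N$ there is $N'$ such that, for $j\ge0$, the kernel of $m(2^{-j}R)$ with respect to $\mu$ satisfies
$$|m(2^{-j}R)(\theta,\varphi)|\lesssim\|m\|_{C^{N'}}V_j(\varphi)^{-1}(1+2^j|\theta-\varphi|)^{-N}.$$
By symmetry, $V_j(\varphi)$ may be replaced by $V_j(\theta)$.

**(B)** The operator $\mathcal M_rh(\theta)=\sup_{J\ni\theta}(\langle|h|^r\rangle_J^\mu)^{1/r}$ is bounded on $X(\ell^2)$. If $w\in A_p(\mu)$, one may take $r=1$. This is the weighted Fefferman–Stein inequality [AJ] in the variable $\mu((0,\theta))$.

**(C)** The Bernstein–Markov inequality [Ti, §4.8]: $|\partial_z^mP(\theta)|\lesssim(\rho(\theta)/n+n^{-2})^{-m}\|P\|_\infty$ for $P\in\Pi_n$.

**(D)** [L2, Theorem 6.3]. The square function $g^{0,1}$ is bounded on $L^p(w\,d\mu)$ for $w\in A_p(\mu)$.

Fix an integer $N\ge(2D+1)/r$, and put $U^{*j}(\theta)=\sup_\varphi|U(\varphi)|(1+2^j|\theta-\varphi|)^{-N}$. By (A), for a suitable $N'$,
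$$|m(2^{-j}R)U|\lesssim\|m\|_{C^{N'}}U^{*j}.\tag{2.2}$$
For any choice of $N$ and any $P\in\Pi_{C2^j}$,
$$|\partial_z^mP(\theta)|\lesssim(2^{-j}\rho(\theta)+4^{-j})^{-m}P^{*j}(\theta).\tag{2.3}$$
To see this, let $n=2^j$, $K(u)=\big(\frac{\sin(nu/2)}{n\sin(u/2)}\big)^{2N}$ and $T(\varphi)=K(\varphi-\theta)+K(\varphi+\theta)$. Then $T\in\Pi_{Nn}$, $T(\theta)\ge1$, $\|T\|_\infty\le2$ and $\|PT\|_\infty\lesssim P^{*j}(\theta)$. Apply (C) to $PT$ and $T$, and differentiate $P=(PT)/T$ at $\theta$.

The next lemma is the Strömberg–Torchinsky argument, in the form used by Rychkov [Ry].

**Lemma 5.** *Suppose $\sup_j2^{-jN}\|U_j\|_\infty<\infty$ and, for all $i\ge0$,*
$$|U_i(\varphi)|\lesssim\sum_{l\ge i}2^{-(l-i)N}\int\frac{|U_l(y)|}{(1+2^l|\varphi-y|)^N}\frac{d\mu(y)}{V_l(y)}.$$
*Then*
$$U_j^{*j}(\theta)^r\lesssim\sum_{l\ge j}\frac{2^{-(l-j)D}}{V_j(\theta)}\int\frac{|U_l(y)|^r\,d\mu(y)}{(1+2^j|\theta-y|)^{D+1}}.$$
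*In particular, $P^{*j}\lesssim\mathcal M_rP$ for $P\in\Pi_{C2^j}$.*

*Proof.* The number $Z=\sup_{i\ge j}2^{-(i-j)N}U_i^{*j}(\theta)$ is finite. Put $h_l(y)=2^{-(l-j)N}|U_l(y)|(1+2^j|\theta-y|)^{-N}$, so that $h_l\le Z$. The hypothesis and the triangle inequality give
$$Z\lesssim\sum_{l\ge j}\int h_l\frac{d\mu}{V_l}\le Z^{1-r}\sum_{l\ge j}\int h_l^r\frac{d\mu}{V_l}.$$
Divide by $Z^{1-r}$ and use (2.1).

For the last claim, take $U_j=P$ and all other $U_i=0$. The hypothesis follows from (A), since $P=m(2^{-j}R)P$ for a fixed cutoff $m$. ∎

Let $\Phi$ be smooth, even and nonincreasing on $[0,\infty)$, with $\Phi=1$ on $[0,r_1/2]$ and $\Phi=0$ on $[r_1,\infty)$. Put
$$\psi(\xi)=\Phi(\xi)-\Phi(2\xi),\quad \Phi_j=\Phi(2^{-j}R),\quad \Delta_0=\Phi_0,\quad \Delta_j=\psi(2^{-j}R)\ \ (j\ge1).$$
Thus $\Delta_0$ is the projection onto the constants. For a formal Jacobi series $F$, write $F_j=\Delta_jF$ and $F_j^*=F_j^{*j}$. By Lemma 5 and (B),
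$$[F]_s:=\|(2^{js}F_j)_j\|_{X(\ell^2)}\simeq\|(2^{js}F_j^*)_j\|_{X(\ell^2)}.\tag{2.4}$$
Each $F_j$ lies in a finite-dimensional space, so $|\hat F(n)|\le C_n[F]_0$.

For $j\ge1$, apply (2.2) to the multipliers $(\xi^2+4^{-j}(\lambda_0+c))^{\pm s/2}$, cut off near $\operatorname{supp}\psi$. This gives
$$[F]_s\simeq[(\mathcal J+c)^{s/2}F]_0+|\hat F(0)|,\qquad c\in\{0,1\}.\tag{2.5}$$

**Lemma 6.** *For $0\le s<k$ and $F\in L^1(\mu)$, we have $[F-F_0]_s\lesssim\|gF\|_X\lesssim[F]_s$. If $\lambda_0>0$, then $[F]_s\simeq\|gF\|_X$.*

*Proof.* Let $U(t)=(t\sqrt{\mathcal J})^ke^{-t\sqrt{\mathcal J}}F$. By (2.2) for $i\ge1$, and directly for $i=0$,
$$|\Delta_iU(t)|\lesssim\min\big((2^it)^k,(2^it)^{-D-1}\big)F_i^*.$$
Schur's test and (2.4) give the upper bound. Since $\|F_i\|_\infty\lesssim2^{iD}\|F\|_{L^1(\mu)}$, we also get $\|U(t)\|_\infty\lesssim t^{-D}\|F\|_{L^1(\mu)}$.

For the lower bound, fix $\tau\in[1,2]$. Put $U_j=U(2^{-j}\tau)$ and $h_j(\xi)=(\xi^2+4^{-j}\lambda_0)^{1/2}$. For $l>i$,
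$$\Delta_lU_i=m(2^{-l}R)U_l,\qquad m=2^{(l-i)k}e^{-\tau(2^{l-i}-1)h_l}\,\psi,$$
and $\|m\|_{C^{N'}}\lesssim2^{-(l-i)N}$. Since $U_i=\Phi_iU_i+\sum_{l>i}\Delta_lU_i$, Lemma 5 applies.

For $j\ge1$, (2.2) with $m=(\tau h_j)^{-k}e^{\tau h_j}\psi$ gives $|F_j|\lesssim U_j^{*j}$. The same holds for $j=0$ if $\lambda_0>0$. Integrate the conclusion of Lemma 5 in $\tau$ and use Hölder's inequality:
$$|F_j|^r\lesssim\sum_{l\ge j}2^{-(l-j)D}(\mathcal M_rH_l)^r,\qquad H_l^2=\int_1^2|U(2^{-l}\tau)|^2d\tau.$$
Finally, $\sum_l4^{ls}H_l^2\lesssim(gF)^2$. Young's inequality in $\ell^{2/r}$ and (B) finish the proof. ∎

Let $w\in A_p(\mu)$. By (D), Lemma 6 and duality, both operators
$$G\mapsto(\Delta_jG)_{j\le J},\qquad (G^{[j]})_{j\le J}\mapsto\sum_{j\le J}\Delta_jG^{[j]}\tag{2.6}$$
are bounded in $L^p(w\,d\mu)$, uniformly in $J$, where vectors carry the $\ell^2$ norm. For $G\in\Pi$ and large $J$, the second operator maps $G^{[j]}=(\Delta_{j-1}+\Delta_j+\Delta_{j+1})G$ to $G$ (here $\Delta_{-1}=0$). Hence
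$$[G]_0\simeq\|G\|_X\quad\text{for }G\in\Pi,\text{ if }w\in A_p(\mu).\tag{2.7}$$

## 3. Proof of Theorem 1

We return to power weights. For $s>0$ we have $\sum_j\|F_j\|_X\lesssim[F]_s$. So if $a_0,a_\pi>0$, Lemma 6 shows that the right side of (1.1) is comparable to $[F]_s$. It also shows that $\|F\|_X$ can be omitted there when $\lambda_0>0$.

### Sufficiency

Assume conditions 1 and 2. Let $\kappa_b\ge0$ be the least integer with $d_b+2\kappa_b>a_b$. Then $d_b+2i<a_b$ for $0\le i<\kappa_b$.

The next proof subtracts a Taylor polynomial from the kernel, an idea used in [Mu, SW].

**Lemma 7.** *There is $n_0\ge1$ such that $[G]_0\simeq\|G\|_X+\sum_{n<n_0}|\hat G(n)|$ for $G\in\Pi$.*

*Proof.* Let $T$ be either operator in (2.6). As in the derivation of (2.7), it suffices to prove, for bounded $G$ and uniformly in $J$, that
$$\|TG\|_X\lesssim\|G\|_X+\sum_{n<n_0}|\hat G(n)|.\tag{3.1}$$

The kernel of $T$ is $K=(\Delta_j(\theta,\varphi))_{j\le J}$. Let $c=0.9$ and $0\le\varphi\le c\theta$, and differentiate in $z=z(\varphi)$. By (A), (2.1) and (2.3), for every $N_1$,
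$$|\partial_z^i\Delta_j(\theta,\varphi)|\lesssim2^{j(d_0+2i)}(1+2^j\theta)^{-N_1}.$$
Summing over $j$ gives $|\partial_z^iK(\theta,\varphi)|\lesssim\theta^{-d_0-2i}$. By symmetry, $|K(\theta,\varphi)|\lesssim\varphi^{-d_0}$ when $\theta\le c\varphi$.

First let $G$ be supported in $(0,\pi/2]$. Put $m_i=\int Gz^id\mu$, $\theta_l=\pi c^l$ and $G^l=G\mathbf 1_{(\theta_{l+2},\theta_{l-1}]}$. For $\theta\in(\theta_{l+1},\theta_l]$, expand $K(\theta,\cdot)$ in powers of $z$ on $(0,\theta_{l+2}]$. This gives
$$\begin{aligned}|TG(\theta)|\lesssim{}&|TG^l(\theta)|+\int_\theta^\pi|G|\frac{d\varphi}\varphi+\int_0^\theta\Big(\frac\varphi\theta\Big)^{d_0+2\kappa_0}|G|\frac{d\varphi}\varphi\\&+\sum_{i<\kappa_0}\Big[\frac{|m_i|}{\theta^{d_0+2i}}+\int_{\theta/2}^\pi\Big(\frac\varphi\theta\Big)^{d_0+2i}|G|\frac{d\varphi}\varphi\Big].\end{aligned}$$

If $G^l\ne0$, then $\theta_{l-1}<3\pi/4$, so $v$ and $\Psi$ are each comparable to a constant on $(\theta_{l+2},\theta_{l-1}]$. By the $L^p(\mu)$ bound for $T$ and bounded overlap, the first term contributes $O(\|G\|_X)$.

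On $(0,3\pi/4)$, the norm of $X$ is comparable to $\|\theta^{a_0}\,\cdot\,\|_{L^p(d\theta/\theta)}$. Hardy's inequalities bound the integral terms there, because $0<a_0<d_0+2\kappa_0$ and $d_0+2i<a_0$. The last inequality also gives $\theta^{-d_0-2i}\in X$. On $[3\pi/4,\pi)$ the integral terms are pointwise $O(\|G\|_X)$, and $1\in X$. Therefore
$$\|TG\|_X\lesssim\|G\|_X+\sum_{i<\kappa_0}|m_i|.$$

Split a general $G$ at $\pi/2$. It remains to bound $\int_0^{\pi/2}Gz^id\mu$ for $i<\kappa_0$. Take an integer $n$ with $2n>\sigma$. By Hermite interpolation there is $H_i\in\Pi_{2n}$ with $|z^i\mathbf 1_{(0,\pi/2]}-H_i|\lesssim\rho^{2n}$. Hölder's inequality gives $\int|G|\rho^{2n}d\mu\lesssim\|G\|_X$, while $\int GH_i\,d\mu$ is a combination of $\hat G(0),\dots,\hat G(2n-1)$. This proves (3.1) with $n_0=2n$. ∎

By Lemma 7 and (2.5),
$$\|F\|_X+\|\mathcal J^{s/2}F\|_X\lesssim[F]_s\lesssim\|\mathcal J^{s/2}F\|_X+\sum_{n<n_0}|\hat F(n)|.\tag{3.2}$$
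The coefficients $\hat F(n)$ need not be continuous on $X$. We show that, under condition 3, the graph norm controls them nevertheless.

Suppose (1.1) fails. Then there are $F^{(i)}\in\Pi$ with $[F^{(i)}]_s=1$ such that $F^{(i)}\to0$ and $\mathcal J^{s/2}F^{(i)}\to0$ in $X$. After passing to a subsequence, $\Lambda(P)=\lim_i\int F^{(i)}P\,d\mu$ exists for every $P\in\Pi$. By (3.2), $\Lambda\ne0$.

By Hölder's inequality, $\Lambda$ annihilates all multiples of $z^{\kappa_0}(1-z)^{\kappa_\pi}$. So it is a combination of $z$-derivatives of order $<\kappa_b$ at the endpoints $b$. Since
$$\mathcal Jz^m=\lambda_mz^m-m(m+\alpha)z^{m-1},$$
these derivatives span the same space as the functionals $P\mapsto(\mathcal J^mP)(b)$, $m<\kappa_b$. The same reasoning applies to the sequence $\mathcal J^{s/2}F^{(i)}$. Hence there are polynomials $A_b,B_b$ of degree $<\kappa_b$ with
$$\Lambda(\mathcal P_n)=\sum_bA_b(\lambda_n)\mathcal P_n(b),\qquad\lambda_n^{s/2}\Lambda(\mathcal P_n)=\sum_bB_b(\lambda_n)\mathcal P_n(b).$$

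Put $h_b(\lambda)=\lambda^{s/2}A_b(\lambda)-B_b(\lambda)$. Then
$$h_0(\lambda_n)\mathcal P_n(0)=-h_\pi(\lambda_n)\mathcal P_n(\pi).$$
The real and imaginary parts of $h_b$ are finite sums of powers. Each is therefore identically zero or eventually of one strict sign. But $\mathcal P_n(0)\mathcal P_n(\pi)$ has sign $(-1)^n$, so $h_0=h_\pi=0$.

Since some $A_b\ne0$, it follows that $s/2$ is an integer less than $\kappa_b$. Thus $s$ is even and $s<a_b-d_b$, contrary to condition 3.

### Necessity

*Condition 1.* Suppose $a_0\le0$. Choose $0\ne F\in\Pi$ such that $F$ and $\mathcal J^{s/2}F$ vanish to high order at both endpoints. This imposes only finitely many linear conditions, and it makes the left side of (1.1) finite.

Now $F$ is nonconstant, the $\lambda_n$ are distinct, and $\mathcal P_n(0)\ne0$. So $\partial_t^ke^{-t\sqrt{\mathcal J}}F(0)$ is a nonzero exponential sum. Hence $gF$ is bounded below near $0$, and $gF\notin X$.

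From now on let $a_0,a_\pi>0$. By (A),
$$\|m(2^{-j}R)(\cdot,0)\|_X\lesssim\|m\|_{C^{N'}}2^{j(d_0-a_0)}.\tag{3.3}$$

*Condition 2.* Suppose $a_0=d_0+2i$ with $i\in\mathbb N_0$. Put
$$F=\sum_{j=1}^J(\mathcal J^{-s/2}R^{2i}\Delta_j)(\cdot,0),\qquad\text{so that}\qquad \mathcal J^{s/2}F=\big(R^{2i}(\Phi_J-\Phi_0)\big)(\cdot,0).$$
By (3.3), $\|F\|_X\lesssim\sum_j2^{-js}$ and $\|\mathcal J^{s/2}F\|_X\lesssim1$, uniformly in $J$.

Since $\mathcal P_n(0)^2\simeq n^{d_0-1}$ for $n\ge1$, there is a fixed $j_1$ such that, for $j_1\le j<J$,
$$F_j(0)=\sum_{n\ge1}\psi(2^{-j}r_n)\lambda_n^{-s/2}r_n^{2i}\mathcal P_n(0)^2\gtrsim2^{j(a_0-s)}.$$
Thus $2^{js}F_j^*\gtrsim2^{ja_0}$ on $(2^{-j-1},2^{-j})$. By (2.4), $[F]_s\gtrsim(J-j_1)^{1/p}$, so (1.1) fails.

*Condition 3.* Suppose $s$ is even and $s<a_0-d_0$. Take $F=\Phi_J(\cdot,0)$. By (3.3), the left side of (1.1) is $O(2^{J(s+d_0-a_0)})$, which tends to $0$. But $[F]_s\gtrsim|\hat F(0)|=|\mathcal P_0(0)|$. ∎

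## 4. Proof of Theorem 2

The use of local polynomial approximation follows Dorronsoro [Do] and Seeger [Se]. The additional point here is that polynomials in $z$ let information on intervals away from the boundary propagate to the endpoints.

### Step 1. The space $\mathbf F$

Let $\mathbf F$ be the space of formal series with $[F]_s<\infty$. Use Hölder's inequality where $\rho>2^{-j}$, together with the bound $\sup_{(0,2^{-j})}|F_j|\lesssim2^{ja_0}\|F_j^*\|_X$ and its analogue at $\pi$. This gives
$$\|F_j\|_{L^1(\mu)}\lesssim(j+1)2^{j\sigma}\|F_j^*\|_X\lesssim(j+1)2^{-j(s-\sigma)}[F]_s.$$
So $\sum_jF_j$ converges in $X\cap L^1(\mu)$ to a function with the given coefficients. An $L^1(\mu)$ function is determined by its coefficients. Hence Lemma 6 gives
$$\mathbf F=\{F\in X\cap L^1(\mu):gF\in X\},\qquad[F]_s\simeq\|F\|_X+\|gF\|_X.$$

The space $\mathbf F$ is complete, by continuity of the coefficients and Fatou's lemma. Moreover, $\Delta_j(F-\Phi_JF)$ vanishes for $j<J$ and is $O(F_j^*)$ for all $j$. By dominated convergence, $\Pi$ is dense in $\mathbf F$.

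### Step 2. $\|SF\|_X\lesssim[F]_s$

Let $t\le\rho(\theta)/2$ and $2^{-j-1}<t\le2^{-j}$, and put $B=B(\theta,t)$. The interval $z(B)$ has length comparable to $t\rho(\theta)$. For $i\le j$, Taylor's formula in $z$ and (2.3) give
$$\omega(F_i,B)\lesssim2^{-(j-i)M}F_i^*(\theta).$$

For $i>j$, use $\omega(F_i,B)\le M_{\rm loc}F_i(\theta)$, where $M_{\rm loc}h(\theta)=\sup_{t\le\rho(\theta)/2}\langle|h|\rangle_{B(\theta,t)}$. We have $M_{\rm loc}h\lesssim v^{-1}M_{HL}(vh)$, where $M_{HL}$ is the Hardy–Littlewood operator. So $M_{\rm loc}$ is bounded on $X(\ell^2)$. Now
$$2^{js}\omega(F,B)\lesssim\sum_{i\le j}2^{-(j-i)(M-s)}2^{is}F_i^*(\theta)+\sum_{i>j}2^{-(i-j)s}2^{is}M_{\rm loc}F_i(\theta).$$
Young's inequality and (2.4) give the claim.

### Step 3. Propagation to the endpoints

For intervals $J'\subset J\subset I$ and $P\in\Pi_M$,
$$\sup_J|P|\lesssim(|J|/|J'|)^{2M}\min\big(\langle|P|\rangle_{J'},\langle|P|\rangle^\mu_{J'}\big).\tag{4.1}$$
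Indeed, $|z(J)|\simeq|J|\sup_J\rho$, so $|z(J)|/|z(J')|\lesssim(|J|/|J'|)^2$. This bounds $\sup_J|P|$ in terms of $\sup_{J'}|P|$. By Markov's inequality, $|P|\ge\frac12\sup_{J'}|P|$ on a subinterval of $J'$ of comparable length, and (4.1) follows.

Let $F\in W$. For $l\ge0$, put $I_l=(2^{-l-1},2^{1-l})$ and $\omega_l=\omega(F,I_l)$, and let $Q_l\in\Pi_M$ be a minimizer.

Cover $I_l$ by a chain of boundedly many subintervals $J$ of length $2^{-l-4}$, with consecutive ones overlapping by half. If $\theta\in J$ and $|J|\le t\le2|J|$, then $t\le\rho(\theta)/2$ and $\omega(F,J)\le4\,\omega(F,B(\theta,t))$. Hence $\omega(F,J)\lesssim2^{-ls}\inf_JSF$. Comparing consecutive minimizers by (4.1) gives
$$2^{ls}\omega_l\lesssim\langle SF\rangle_{I_l}.\tag{4.2}$$
Consequently,
$$\varepsilon_l:=2^{l(s-a_0)}\omega_l\quad\text{satisfies}\quad\|\varepsilon\|_{\ell^p}\lesssim\|SF\|_X.\tag{4.3}$$

Put $Y_l=(0,2^{1-l})$. By (4.1),
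$$\sup_{Y_l}|Q_{l+1}-Q_l|\lesssim\omega_l+\omega_{l+1}.\tag{4.4}$$
Thus $\langle|F-Q_l|\rangle_{I_i}\lesssim\omega_l+\dots+\omega_i$ for $i\ge l$. Since $\mu(I_i)\simeq2^{-id_0}$, we get
$$E_l:=\langle|F-Q_l|\rangle_{Y_l}^\mu\lesssim\sum_{i\ge l}2^{-(i-l)d_0}\omega_i.\tag{4.5}$$
Because $s+d_0-a_0>0$, Young's inequality gives
$$\|(2^{l(s-a_0)}E_l)_l\|_{\ell^p}\lesssim\|SF\|_X.\tag{4.6}$$
Also $\|Q_0\|_\infty\lesssim\|F\|_X$. Together with the same argument at $\pi$, this yields $\|F\|_{L^1(\mu)}\lesssim\|F\|_W$.

### Step 4. $[F]_s\lesssim\|F\|_W$

For $l\ge-2$, put $B_l=B(\theta,2^{-l})$ and $\Omega_l(\theta)=\min_{P\in\Pi_M}\langle|F-P|\rangle^\mu_{B_l}$, and let $P_l$ be a minimizer. Note that $B_{-2}=I$.

There is $j_0$ such that $\Delta_j\Pi_M=0$ for $j\ge j_0$. For such $j$, (A), (4.1) and telescoping give
$$\begin{aligned}|F_j(\theta)|&\lesssim\sum_{l=-2}^j2^{-3M(j-l)}\langle|F-P_j|\rangle^\mu_{B_l}\\&\lesssim\sum_{l=-2}^j2^{-3M(j-l)}\sum_{n=l}^j2^{2M(n-l)}\Omega_n(\theta)\lesssim\sum_{n=-2}^j2^{-M(j-n)}\Omega_n(\theta).\end{aligned}$$
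Since $M>s$, it follows that $[F]_s\lesssim\|F\|_{L^1(\mu)}+\|(2^{ls}\Omega_l)_l\|_{X(\ell^2)}$.

Let $\theta\le\pi/2$. There are three cases.

- If $l\le1$, then $\Omega_l(\theta)\lesssim\|F\|_{L^1(\mu)}$.
- If $2^{2-l}\le\theta$, then $\Omega_l(\theta)\lesssim\omega(F,B(\theta,t))$ for $2^{-l}\le t\le2^{1-l}$.
- If $l\ge2$ and $\theta<2^{2-l}$, then $B_l\subset Y_{l-2}$ with comparable measure, so $\Omega_l(\theta)\lesssim E_{l-2}$.

Hence, on $(0,\pi/2]$,
$$\Big(\sum_l4^{ls}\Omega_l^2\Big)^{1/2}\lesssim\|F\|_{L^1(\mu)}+SF+\sum_{l\ge0}2^{ls}E_l\mathbf 1_{(0,2^{-l})}.\tag{4.7}$$
The $X$-norm of the last sum is comparable to the $\ell^p$ norm, in $n$, of
$$\sum_{l\le n}2^{-(n-l)a_0}\,2^{l(s-a_0)}E_l.$$
This norm is $O(\|SF\|_X)$, by (4.6) and $a_0>0$. Thus $W=\mathbf F$ with equivalent norms, which proves (a).

### Step 5. Parts (b), (c) and (d)

**(b)** Condition 3 holds because $s>\sigma$. By Theorem 1, the graph norm on $\Pi$ is equivalent to $\|\cdot\|_W$. The space $W$ is complete, contains $\Pi$ densely, and embeds injectively in $X$. So the operator is closable and its closure has domain $W$.

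In the pencil range, (2.5) and (2.7) give $\|(\mathcal J+c)^{s/2}F\|_X\simeq[F]_s$ whenever $\lambda_0+c>0$. By density, $\Psi W=\mathcal L^{p,s}_{\alpha,\beta}$.

**(c)** For smooth $F$, Taylor's formula in $z$ gives
$$SF(\theta)\lesssim\sum_{m\le M}\rho(\theta)^{m-s}\sup_{B(\theta,\rho(\theta)/2)}|F^{(m)}|.\tag{4.8}$$
Suppose $0<s\le a_0-d_0$, and let $F=\chi(2\theta)\theta^{-d_0}/\log(1/\theta)$. By (4.8) and $p>1$, we have $F\in W$. However, $F\notin L^1(\mu)$.

**(d)** Now $X\subset L^1(\mu)$, so the convergence in Step 1 is immediate. In Step 2, use $M_{\rm loc}\lesssim\mathcal M_1$ and (B). In Step 3, (4.2) and (4.5) give $2^{ls}E_l\lesssim\langle SF\rangle^\mu_{Y_l}$.

The sets $Y_l\setminus Y_{l+1}$ are disjoint and have measure comparable to $\mu(Y_l)$. So, for $h\ge0$,
$$\sum_l\langle SF\rangle^\mu_{Y_l}\int_{Y_l}h\,d\mu\lesssim\int\mathcal M_1(SF)\,\mathcal M_1h\,d\mu.$$
Since $\mathcal M_1$ is bounded on $X$ and on its dual, the last term of (4.7) again has norm $O(\|SF\|_X)$. The graph norm is handled by (2.5) and (2.7). ∎

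## 5. Proof of Theorem 3

The space $W$ does not depend on $\alpha,\beta$. By Theorem 2 with $\alpha,\beta$ large, it is complete, contains $\Pi$, and is independent of $M>s$, for all $a_0,a_\pi,s>0$.

Let $\theta$ be a Lebesgue point of $F$, let $t\le\rho(\theta)/4$, and let $P$ be a minimizer for $\omega(F,B(\theta,t))$. The values at $\theta$ of the minimizers on $B(\theta,2^{-i}t)$ converge to $F(\theta)$. Telescoping with (4.1) gives
$$|F(\theta)-P(\theta)|+\omega(F,B(\theta,t))\lesssim\sum_{i\ge0}\omega(F,B(\theta,2^{-i}t))\lesssim t^sSF(\theta).\tag{5.1}$$

Define $\omega^\circ$ and $S^\circ$ like $\omega$ and $S$, but with polynomials in $\theta$ of degree $<M$. For $u$ on $\mathbb R$, define $S^{\mathbb R}u$ like $S^\circ u$, using all intervals $(x-t,x+t)$ with $t>0$. The analogue of (5.1) holds for $S^{\mathbb R}$ and all $t>0$.

We use the following theorem of Dorronsoro and Seeger [Do, Se]; see [T1, §3.5.1]. A function $u\in L^p(\mathbb R)$ lies in $H^{s,p}$ if and only if $S^{\mathbb R}u\in L^p$, and $\|u\|_{H^{s,p}}\simeq\|u\|_p+\|S^{\mathbb R}u\|_p$.

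**Lemma 8.** *For $F\in X$, we have $\|vF\|_{\widetilde H^{s,p}}\simeq\|\rho^{-s}F\|_X+\|SF\|_X$, with infinite values allowed.*

*Proof.* Let $u=vF$, extended by zero. We first prove
$$\|u\|_{H^{s,p}}\simeq\|\rho^{-s}u\|_p+\|S^\circ u\|_p,\tag{5.2}$$
which is a form of Triebel's refined localization [T2, §5].

For $t=2\rho(\theta)$, the function $u$ vanishes on a quarter of $(\theta-t,\theta+t)$. So the minimizer on that interval is $O(t^sS^{\mathbb R}u(\theta))$ there. By the analogue of (5.1), $\rho^{-s}|u|\lesssim S^{\mathbb R}u$ almost everywhere. This proves $\gtrsim$ in (5.2).

Conversely, extend $\rho$ to $\mathbb R$ as the distance to $\{0,\pi\}$. If $t\ge\rho(x)/2$ and $|x-y|<t$, then $\rho(x)+\rho(y)\le5t$. Minkowski's inequality gives
$$S^{\mathbb R}u(x)\lesssim\mathbf 1_I(x)S^\circ u(x)+\int\frac{\rho(y)^{-s}|u(y)|}{\rho(x)+\rho(y)}\,dy.$$
Hilbert's integral inequality completes the proof of (5.2).

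It remains to compare $S^\circ u$ with $vSF$. Fix $\theta$, and put $\rho=\rho(\theta)$ and $B_i=B(\theta,2^{-i-1}\rho)$. Let $V,V'$ be, in either order, the space $v\Pi_M$ and the space of ordinary polynomials of degree $<M$. On $B_0$ we have
$$v\simeq v(\theta),\qquad|v^{(m)}|\lesssim v\rho^{-m},\qquad z'\simeq\rho,\qquad|z^{(m)}|\lesssim\rho^{2-m}\ \ (m\ge1).$$
So Markov's inequality gives $\sup_{B_i}|P^{(m)}|\lesssim|B_i|^{-m}\langle|P|\rangle_{B_{i+1}}$ for $P\in V$ and $m\le M$. Apply Taylor's formula to $P$ in $\theta$, or to $P/v$ in $z$, according to the choice of $V'$. This yields
$$\inf_{P'\in V'}\sup_{B_j}|P-P'|\lesssim2^{-(j-i)M}\langle|P|\rangle_{B_{i+1}},\qquad j\ge i.$$

Let $e_i,e_i'$ be the mean errors of best approximation of $u$ on $B_i$ from $V,V'$, and let $P_i\in V$ be minimizers. Apply the last estimate to each term of $P_j=P_0+\sum_{i<j}(P_{i+1}-P_i)$:
$$e_j'\lesssim2^{-jM}\langle|u|\rangle_{B_0}+\sum_{i\le j}2^{-(j-i)M}e_i.$$
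Here $e_0\le\langle|u|\rangle_{B_0}$. Multiply by $2^{js}\rho^{-s}$ and take $\ell^2$ norms. Since $M>s$, each of $S^\circ u$ and $vSF$ is at most a constant times the other plus $CM_{HL}(\rho^{-s}u)$. With (5.2), this proves the lemma. ∎

**The inclusion $\supset$.** By Lemma 8, only $\mathcal E_0$ needs checking. Let $2m=s-a_0$ and $F_c=z^m\sum_lc_l\chi(2^l\theta)$.

If $2^{-n-1}\le\theta<2^{-n}$, then on $B(\theta,\rho(\theta)/2)$ the terms with $|l-n|\ge2$ add up to a multiple of $z^m\in\Pi_M$. By (4.8),
$$SF_c(\theta)\lesssim2^{na_0}\sum_{|l-n|\le1}|c_l|.$$
Also $SF_c=0$ for $\theta\ge2$, and $|F_c|\lesssim\|c\|_{\ell^p}\log(2\pi/\theta)$. Hence $\|F_c\|_W\lesssim\|c\|_{\ell^p}$.

**The inclusion $\subset$.** Let $F\in W$ and $\eta=s-a_0$. Write the polynomials of Step 3 as $Q_l=\sum_{m<M}q_{l,m}z^m$. By (4.4),
$$|q_{l+1,m}-q_{l,m}|\lesssim2^{-l(\eta-2m)}(\varepsilon_l+\varepsilon_{l+1}).$$
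Put $q_m=\lim_lq_{l,m}$ if $2m<\eta$, and $q_m=0$ if $2m>\eta$. In both cases, (4.3) and Young's inequality give
$$\big(2^{l(\eta-2m)}(q_{l,m}-q_m)\big)_l\in\ell^p.$$

If $2m=\eta$, put $c_0=q_{0,m}$ and $c_l=q_{l,m}-q_{l-1,m}$ for $l\ge1$. Then $c\in\ell^p$, and $F^0:=F_c\in\mathcal E_0$ equals $(q_{l,m}+O(|c_l|))z^m$ on $(2^{-l-1},2^{-l})$. If $0$ is not resonant, put $F^0=0$.

By (5.1) with $t=2^{-l-3}$ and (4.1), we have $|F-Q_l|\lesssim2^{-ls}SF+\omega_l$ almost everywhere on $(2^{-l-1},2^{-l})$. Summing the $p$-th powers of these estimates over $l$ gives
$$\rho^{-s}\Big(F-F^0-\sum_{m<\nu_0}q_mz^m\Big)\mathbf 1_{(0,1)}\in X.$$

Do the same at $\pi$. By Hermite interpolation, there is $P\in\Pi_\nu$ with the $\nu_0$ and $\nu_\pi$ Taylor coefficients so obtained. At a resonant endpoint, change $c_0$ to absorb the next Taylor term of $P$. Then $G=F-F^0-F^\pi-P$ satisfies $\rho^{-s}G\in X$ and $SG\in X$. By Lemma 8, $vG\in\widetilde H^{s,p}$.

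**Directness.** Every $G\in v^{-1}\widetilde H^{s,p}+\mathcal E_0+\mathcal E_\pi$ satisfies $\rho^{\epsilon-s}G\in X$ for all $\epsilon>0$. A polynomial with this property is divisible by $z^{\nu_0}(1-z)^{\nu_\pi}$. So it vanishes if it lies in $\Pi_\nu$.

**Closedness.** Without resonance, the open mapping theorem shows that the direct sum is topological.

If $0$ is resonant, Lemma 8 shows that $vF_c\in\widetilde H^{s,p}$ exactly when the partial sums of $c$ form an $\ell^p$ sequence. Such sequences $c$ form a proper subspace of $\ell^p$. This subspace is dense, because it contains all finitely supported sequences with sum zero. Since $c\mapsto F_c$ is continuous into $W$, the subspace $v^{-1}\widetilde H^{s,p}$ is not closed. ∎

## 6. Proof of Theorem 4

**Necessity.** An inclusion is continuous by the closed graph theorem. By Lemma 8, on functions supported in $[1,2]$ the two norms are equivalent to those of $H^{s,p}$ and $H^{t,q}$. Testing on modulations and dilations of a bump function gives condition 1.

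Since $\Psi^{\alpha,\beta}\in\mathcal L^{p,s}_{\alpha,\beta}$, the function $F=z^{(\alpha-\gamma)/2}(1-z)^{(\beta-\delta)/2}$ lies in the space $W$ belonging to $(\gamma,\delta,q,t)$.

Suppose $\alpha-\gamma\notin2\mathbb N_0$. In the variable $\zeta=4^lz$, the functions $2^{l(\alpha-\gamma)}F|_{I_l}$ converge uniformly to $\zeta^{(\alpha-\gamma)/2}$, which is not a polynomial. So $\omega(F,I_l)\gtrsim2^{-l(\alpha-\gamma)}$ for large $l$. Then (4.3) forces $t-\frac1q<\alpha+\frac12$. This proves condition 2, and condition 3 follows by symmetry.

**Sufficiency.** Condition 1 and the classical Sobolev embedding give $\widetilde H^{s,p}\subset\widetilde H^{t,q}$. By Theorem 3 and symmetry, it remains to treat
$$f=\Psi^{\alpha,\beta}z^m\Gamma,\qquad\tau:=\alpha+\tfrac12+2m.$$
Here either $\Gamma=\chi$, or $\tau=s-\frac1p$ and $\Gamma=\sum_lc_l\chi(2^l\theta)$ with $c\in\ell^p$.

In both cases $|f^{(n)}|\lesssim\theta^{\tau-n}\log(2\pi/\theta)$ for every $n$. If $\tau>t-\frac1q$, then (4.8) and Lemma 8 with $v=1$ give $f\in\widetilde H^{t,q}$.

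If $\tau\le t-\frac1q$, condition 2 gives $\alpha-\gamma=2n$ with $n\in\mathbb N_0$. Thus
$$f=\Psi^{\gamma,\delta}z^{m+n}(1-z)^{(\beta-\delta)/2}\,\Gamma.$$
Expand $(1-z)^{(\beta-\delta)/2}$ to high order. As above, the remainder contributes an element of $\widetilde H^{t,q}$.

If $\Gamma=\chi$, the other terms are multiples of $\Psi^{\gamma,\delta}z^i\chi$. These lie in $\mathcal L^{q,t}_{\gamma,\delta}$, because for large $M$ the function $S(z^i\chi)$ is bounded and vanishes near the endpoints.

In the second case, condition 1 forces $\tau=s-\frac1p=t-\frac1q$ and $p\le q$. Since $\ell^p\subset\ell^q$, the leading term lies in $\Psi^{\gamma,\delta}\mathcal E_0$, with $\mathcal E_0$ taken for the target parameters. The other terms vanish to higher order and lie in $\widetilde H^{t,q}$. By Theorem 3, $f\in\mathcal L^{q,t}_{\gamma,\delta}$. ∎
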